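\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Symplectic geography in dimension $8$\\ via projective fourfolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract.}
We give a short proof of Pasquotto's theorem that almost complex
$8$-manifolds and connected symplectic $8$-manifolds have the same
possible Chern numbers. The examples are smooth projective varieties,
and they can be chosen simply connected.

\section{Introduction}

The Chern numbers of a closed almost complex $8$-manifold obey three
congruences of Riemann--Roch type \cite{Hi}:
\begin{equation}\label{cong}
\begin{aligned}
-c_4+c_1c_3+3c_2^2+4c_1^2c_2-c_1^4 &\equiv 0 \pmod{720},\\
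2c_1^4+c_1^2c_2 &\equiv 0 \pmod{12},\\
-2c_4+c_1c_3 &\equiv 0 \pmod{4}.
\end{aligned}
\end{equation}
As in \cite{Pa}, we call the integer solutions
$(c_4,c_1c_3,c_2^2,c_1^2c_2,c_1^4)$ admissible quintuples.
Pasquotto \cite{Pa} settled the geography problem in this dimension by
showing that each of them comes from a closed, connected, symplectic
manifold. We prove her theorem in a stronger form.

\begin{thm}\label{main}
Every admissible quintuple is the system of Chern numbers of a smooth,
connected, complex projective fourfold. In particular, for every closed
almost complex $8$-manifold there is a closed, connected, symplectic
$8$-manifold with the same Chern numbers.
\end{thm}

The second assertion follows from the first, since a K\"ahler form is
compatible with the complex structure and so defines the same Chern
classes.

The overall plan is that of Halic \cite{Ha} in dimension $6$ and of
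Pasquotto: fix the Todd genus with a product, then correct the other
numbers by blowing up parallel copies of a few submanifolds. The proof
in \cite{Pa} obtains these submanifolds from symplectic sums, symplectic
fibrations and Donaldson's existence theorem. It uses the symplectic
blow-up formula for Chern classes, with centres of three different
dimensions, and treats positive, zero and negative Todd genus
separately. Here the centres are six explicit surfaces, which appear in
any threefold after a fixed sequence of blow-ups. We need one blow-up
formula, derived below from textbook facts, and one triangular system,
which is the same for every Todd genus.

The idea of finding centres inside earlier exceptional divisors is not
new. Johnston \cite{Jo} and Solomadin and Ustinovskiy \cite{SU} used it
to adjust the Milnor number, and Paulsen and Schreieder \cite{PS} used it
to adjust Hodge numbers modulo an integer. No result of these papers, or
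of \cite{Ha,Pa}, is used in the proof.

All varieties below are smooth, connected and projective over
$\mathbb{C}$. Line bundles are written additively.

\section{The parameters in dimension eight.}

\subsection{From congruences to parameters.}

To an admissible quintuple we attach the parameters $(j,l,a,k,b)$ given by
\begin{equation}\label{par}
\begin{gathered}
720j=-c_4+c_1c_3+3c_2^2+4c_1^2c_2-c_1^4,\\
12l=2c_4+c_1c_3,\qquad a=c_4,\qquad
12k=2c_1^4+c_1^2c_2,\qquad b=c_1^4.
\end{gathered}
\end{equation}
Apart from $l$, these are taken from \cite{Pa}. They determine the
quintuple, and they are integers. This needs checking only for $l$. The
third congruence in \eqref{cong} says that $4$ divides $2c_4+c_1c_3$, and
the difference of the first two, read modulo $3$, says that $3$ divides it.

For a fourfold $M$, the Hirzebruch--Riemann--Roch theorem identifies the
parameters as
\begin{equation}\label{rr}
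\begin{gathered}
j=\chi(\OO_M),\qquad l=4\chi(\OO_M)-\chi(\Omega^1_M),\qquad a=e(M),\\
k=\chi(-K_M)-\chi(\OO_M),\qquad b=K_M^4,
\end{gathered}
\end{equation}
where $e$ is the topological Euler characteristic. To see this, multiply
the Todd class
$1+\frac12c_1+\frac1{12}(c_1^2+c_2)+\frac1{24}c_1c_2+j$ by
$\operatorname{ch}(-K_M)=\exp(c_1)$ and by
\begin{align*}
\operatorname{ch}(\Omega^1_M)={}&4-c_1+\tfrac12(c_1^2-2c_2)
 -\tfrac16(c_1^3-3c_1c_2+3c_3)\\
&+\tfrac1{24}(c_1^4-4c_1^2c_2+2c_2^2+4c_1c_3-4c_4).
\end{align*}

We shall prove the following statement about the parameters.

\begin{thm}\label{geo}
Let $Y_0$ be a threefold and let $l,a,k,b$ be arbitrary integers. Then
a sequence of blow-ups along smooth centres turns $Y_0\times\PP^1$ into
a fourfold with parameters $(\chi(\OO_{Y_0}),l,a,k,b)$.
\end{thm}

This implies Theorem \ref{main}. Indeed, if $C_g$ denotes a curve of
genus $g$, then $Y_0=C_g\times C_{g'}\times\PP^1$ has
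$\chi(\OO_{Y_0})=(1-g)(1-g')$, and every integer $j$ is of this form.

\subsection{The effect of blowing up a surface.}

Let $\pi\colon\widetilde M\to M$ be the blow-up of a variety along a
smooth subvariety $Z$ of codimension two with normal bundle $N$. We use
the following standard facts (\cite[Ch.~4, \S6]{GH} and
\cite[Thm.~7.31]{Vo}). The exceptional divisor $E$ is the bundle of lines
in $N$. The class $\xi=-E|_E$ has degree one on its fibres, and
\begin{equation}\label{std}
\begin{gathered}
\xi^2+c_1(N)\xi+c_2(N)=0,\qquad K_{\widetilde M}=\pi^*K_M+E,\\
h^{p,q}(\widetilde M)=h^{p,q}(M)+h^{p-1,q-1}(Z).
\end{gathered}
\end{equation}
Pulling a line bundle back along $\widetilde M\to M$ or along $E\to Z$
does not change its holomorphic Euler characteristic.

For a surface $Z$ with a line bundle $L$, put
\[
v(Z,L)=(x,y,z,w)=\bigl(\chi(\OO_Z),\ L^2,\ K_Z^2-8\chi(\OO_Z),\
\chi(L)\bigr)\in\ZZ^4.
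\]

\begin{lemma}\label{blowup}
Let $Z$ be a surface in a fourfold $M$ with normal bundle
$L\oplus\OO_Z$, and let $v(Z,L)=(x,y,z,w)$. Blowing up $Z$ preserves $j$
and adds to $(l,a,k,b)$ the vector
\[
\Phi(x,y,z,w)=(x,\ \ 4x-z,\ \ -6x+y-z-3w,\ \ -32x+5y-6z-16w).
\]
The map $\Phi\colon\ZZ^4\to\ZZ^4$ is an isomorphism.
\end{lemma}

\begin{proof}
The definition of $z$, Riemann--Roch on $Z$ and Noether's formula give
\[
K_Z^2=8x+z,\qquad K_ZL=2x+y-2w,\qquad e(Z)=4x-z.
\]
By the formula for Hodge numbers in \eqref{std}, the blow-up preserves
$\chi(\OO)$, subtracts $\chi(\OO_Z)$ from $\chi(\Omega^1)$ and adds $e(Z)$
to $e$. In view of \eqref{rr}, this accounts for $j$, $l$ and $a$.

By adjunction, $\kappa:=K_M|_Z=K_Z-L$. The exact sequence
\[
0\to\OO(-K_{\widetilde M})\to\pi^*\OO(-K_M)\to\pi^*\OO(-K_M)|_E\to0
\]
shows that $k$ changes by
\[
-\chi(Z,-\kappa)=-x-\tfrac12(L-K_Z)(L-2K_Z)=-6x+y-z-3w.
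\]
On $E$ we have $\xi^2=-L\xi$ and $\kappa^3=0$. Expanding
$(\pi^*K_M+E)^4$, we find that $b$ changes by
\begin{align*}
\int_E(-6\kappa^2\xi+4\kappa\xi^2-\xi^3)
&=-6\kappa^2-4\kappa L-L^2\\
&=-6K_Z^2+8K_ZL-3L^2=-32x+5y-6z-16w.
\end{align*}

Finally, any given value of $\Phi$ has a unique integral preimage. Its
first two entries determine $x$ and $z$. The last two then prescribe
$y-3w$ and $5y-16w$, a system of determinant $-1$.
\end{proof}

\section{Building blocks.}

For a surface $Z$ in a threefold we write $v(Z)=v(Z,L)$, where $L$ is
its normal bundle.

\subsection{Two kinds of surfaces.}

\begin{itemize}
\item Let $Z$ be the exceptional divisor over a curve of genus $g$ whose
normal bundle has degree $d$. It is a $\PP^1$-bundle over the curve, so
$\chi(\OO_Z)=1-g$ and $K_Z^2=8(1-g)$. Its normal bundle $L=-\xi$ has
square $-d$ by \eqref{std}. Since $L$ restricts to $\OO(-1)$ on each
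fibre, it has no cohomology. Thus
\begin{equation}\label{ruled}
v(Z)=(1-g,\ -d,\ 0,\ 0).
\end{equation}

\item Let $Z$ be a plane blown up at $r$ points, with line class $h$ and
exceptional classes $e_1,\dots,e_r$. Suppose that
$L=-mh-e_1-\dots-e_t$ with $0\le t\le r$. From $K_Z=-3h+\sum e_i$ and
Riemann--Roch we get
\begin{equation}\label{plane}
v(Z)=\bigl(1,\ m^2-t,\ 1-r,\ \tfrac12(m-1)(m-2)-t\bigr).
\end{equation}
\end{itemize}

\subsection{Six surfaces in a threefold.}\label{six}

Starting from any threefold $Y_0$, we construct a threefold $Y$ in three
steps.
\begin{enumerate}
\item Blow up two distinct points. Call the exceptional planes $P$ and
$Q$. Each has normal bundle $-h$.
\item Choose a smooth conic $A\subset P$ and two points $p_1,p_2$ of
$P\setminus A$. Choose a smooth quartic $B\subset Q$ and six points
$q_1,\dots,q_6$ of $B$. Blow up these eight points.
\item Blow up the disjoint curves $A$ and $B$.
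\end{enumerate}
Here and below, strict transforms keep their names.

When a centre lies in a smooth surface, the strict transform of the
surface is its pull-back minus the exceptional divisor. After step 2,
therefore, $P$ is a plane blown up twice, with normal bundle
$-h-e_1-e_2$, and $Q$ is a plane blown up six times, with normal bundle
$-h-\sum e_i$. In these surfaces $A$ has class $2h$ and $B$ has class
$4h-\sum e_i$. The degree of the normal bundle of either curve in the
threefold is its self-intersection in the surface plus the degree on it
of the normal bundle of the surface:
\[
d(A)=4-2=2,\qquad d(B)=10-10=0.
\]

Step 3 leaves the surfaces $P$ and $Q$ unchanged and subtracts the
classes of $A$ and $B$ from their normal bundles. These become
$-3h-e_1-e_2$ and $-5h$. The exceptional plane over $p_1$ misses both
curves, so it is unaffected. The exceptional plane over $q_1$ meets $B$
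transversally in one point and misses $A$. It is therefore blown up
once, and its normal bundle is the pull-back $-h$.

Formulae \eqref{ruled} and \eqref{plane} now give the invariants of six
surfaces in $Y$.
\[
\begin{array}{c|l|l|l}
i & Z_i & \text{data} & v_i=v(Z_i)\\ \hline
1 & \text{divisor over }A   & (g,d)=(0,2)     & (1,-2,0,0)\\
2 & \text{divisor over }B   & (g,d)=(3,0)     & (-2,0,0,0)\\
3 & \text{divisor over }q_1 & (r,m,t)=(1,1,0) & (1,1,0,0)\\
4 & \text{divisor over }p_1 & (r,m,t)=(0,1,0) & (1,1,1,0)\\
5 & P                       & (r,m,t)=(2,3,2) & (1,7,-1,-1)\\
6 & Q                       & (r,m,t)=(6,5,0) & (1,25,-5,6)
\end{array}
\]

\section{Construction of the fourfolds.}

\subsection{The blow-up system.}

\begin{lemma}\label{span}
Every vector in $\ZZ^4$ is a linear combination of $v_1,\dots,v_6$ with
non-negative integer coefficients.
\end{lemma}

\begin{proof}
Consider the four pairs
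\begin{align*}
v_1+2v_3&=(3,0,0,0), & v_2&=(-2,0,0,0),\\
v_3&=(1,1,0,0),      & v_1&=(1,-2,0,0),\\
v_4&=(1,1,1,0),      & 6v_5+v_6&=(7,67,-11,0),\\
v_6&=(1,25,-5,6),    & v_5&=(1,7,-1,-1).
\end{align*}
In the $i$-th pair, the entries after the $i$-th vanish, and the two
$i$-th entries are coprime and of opposite sign. Every integer is a
non-negative integer combination of two such numbers. We can therefore
match the fourth entry of a given vector using the fourth pair, then the
third entry using the third pair, and so on. No step disturbs the entries
already matched.
\end{proof}

\subsection{Realising the parameters.}

\begin{proof}[Proof of Theorem \ref{geo}]
Construct $Y$ from $Y_0$ as in Section \ref{six}. The fourfold
$M_0=Y\times\PP^1$ is an iterated blow-up of $Y_0\times\PP^1$, and it has
$j=\chi(\OO_{Y_0})$. Its other parameters $(l_0,a_0,k_0,b_0)$ are
integers by \eqref{rr}; we do not need their values. By Lemmas
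\ref{blowup} and \ref{span}, there are integers $n_1,\dots,n_6\ge0$ with
\[
(l,a,k,b)=(l_0,a_0,k_0,b_0)+n_1\Phi(v_1)+\dots+n_6\Phi(v_6).
\]
For each $i$ take $n_i$ surfaces $Z_i\times\{s\}\subset M_0$, using a
different point $s\in\PP^1$ for every surface. The normal bundle of
$Z_i\times\{s\}$ is the sum of the normal bundle of $Z_i$ in $Y$ and a
trivial line bundle. The chosen surfaces are pairwise disjoint, so
blowing up one does not affect the others or their normal bundles.
Blow them all up. By Lemma \ref{blowup}, the resulting fourfold has
parameters $(\chi(\OO_{Y_0}),l,a,k,b)$.
\end{proof}

\section{Concluding remarks.}

\subsection{The K\"ahler case.}

Pasquotto asks in \cite[\S6.1]{Pa} whether K\"ahler $8$-manifolds have
the same geography as almost complex ones. Theorem \ref{main} shows that
they do. It also answers, in complex dimension four, Hirzebruch's
question \cite{Hi} of which Chern numbers belong to connected algebraic
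manifolds; see \cite{BV,SU} for background. Our examples are all
uniruled, so they say nothing about varieties of general type.

\subsection{The fundamental group.}

The examples in \cite{Pa} with $j<0$ are not simply connected. The
freedom to choose $Y_0$ removes this restriction.

\begin{prop}
The fourfold in Theorem \ref{main} can be chosen simply connected.
\end{prop}

\begin{proof}
Blowing up does not change the fundamental group. By Theorem \ref{geo},
it suffices to find a simply connected threefold $Y_0$ with
$\chi(\OO_{Y_0})=j$ for each integer $j$. Let
$V\subset\PP^1\times\PP^n$ be a smooth hypersurface of bidegree
$(d,n+1)$, where $d\ge1$ and $n\in\{2,3\}$. It is simply connected by the
Lefschetz hyperplane theorem, and
\[
\chi(\OO_V)=1-\chi\bigl(\OO(-d,-n-1)\bigr)=1+(-1)^n(d-1).
\]
For $j\le1$ take $Y_0=V$ with $n=3$ and $d=2-j$. For $j>1$ take
$Y_0=V\times\PP^1$ with $n=2$ and $d=j$.
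\end{proof}

\end{document}
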